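\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\var}{\text{-var}}

\title[Sharp logarithmic gradient bounds for SDEs driven by fBms]{Sharp logarithmic gradient bounds for differential equations driven by fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
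We determine how the $L^p$ gradient bounds for an elliptic equation driven by a fractional Brownian motion degenerate at $p=1$. For every $H>1/4$, a derivative of order $k$ costs a logarithm raised to the power $k\max(H,1/2)$, and this power is optimal. In particular, the reverse logarithmic Sobolev inequality holds for all uniformly elliptic equations if and only if $H\le 1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider on $\R^n$ the equation
\begin{equation}\label{sde}
X_t^x=x+\sum_{i=1}^d\int_0^tV_i(X_s^x)\,dB_s^i,
\end{equation}
driven by a fractional Brownian motion of Hurst parameter $H\in(1/4,1)$, and set $P_tf(x)=\E f(X_t^x)$. For elliptic vector fields and $H>1/2$, Baudoin and Ouyang \cite{BO} proved that for every $p>1$,
\begin{equation}\label{old}
|V_{i_1}\cdots V_{i_k}P_tf(x)|\le C_p(x)\,t^{-kH}\big(P_t|f|^p(x)\big)^{1/p}.
\end{equation}
Baudoin, Ouyang and Zhang \cite{BOZ} later obtained the rate $t^{-kH}$ for all $H>1/4$ under Kusuoka's UFG condition. Both papers write the derivative as $\E(f(X_t^x)W)$, where $W$ has moments of all orders. This weight is built from the Jacobian of the flow, which in general has no exponential moment, and the behavior of the estimate at $p=1$ is left undetermined.

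For Brownian motion, this endpoint is the subject of Hamilton's gradient estimate \cite{Ha}, of its higher order versions \cite{ST}, and of the reverse logarithmic Sobolev and Wang's Harnack inequalities \cite{BGL,Wa}. For $H\neq1/2$, the results of this kind that we know concern additive noise, or equations that reduce to it (see Fan \cite{Fan1,Fan2}).

We prove that, in the setting of \cite{BO} and for every $H\in(1/4,1)$, all Borel functions $0\le f\le1$ satisfy
\begin{equation}\label{new}
|V_{i_1}\cdots V_{i_k}P_tf|\le\frac{C}{t^{kH}}\,P_tf\,\Big(\log\frac{e}{P_tf}\Big)^{k\theta},\qquad\theta=\max\Big(H,\frac12\Big),
\end{equation}
uniformly in $x\in\R^n$ and $t\in(0,1]$ (Theorem \ref{main}). Equivalently, \eqref{old} holds with $C_p(x)=C(p/(p-1))^{k\theta}$. The exponent is optimal for every $H$ and every $k$. When $H\le1/2$ it is the Brownian exponent, and we deduce the reverse logarithmic Sobolev and Harnack inequalities.

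The proof goes as follows. Take $t=1$ and write $P_1f(x)=e^{-q}$. We integrate by parts on an initial interval $[0,r]$ only, so that the Jacobian on $[r,1]$ never appears (Theorem \ref{ibp}). The measure $f(X_1^x)\PP$ can displace the noise by a Cameron--Martin path of energy $q$, and we must show that little of this energy is spent on $[0,r]$. The reason is that $X_1^x$ does not depend on the parametrization of the noise. We construct a change of time $\psi$ which stretches $[0,r]$ and for which $B\circ\psi$ has the law of $B$ plus an independent Gaussian process (Proposition \ref{time}). Two changes of variables on the path space then bound the energy spent on $[0,r]$ by $Cqr^{2\min(H,1-H)}$ (Proposition \ref{laplace}). A suitable choice of $r$ gives \eqref{new}.

The last section contains the examples that prove optimality. It also shows that for $H>1/2$ the bound \eqref{new} is false in the general UFG setting of \cite{BOZ}. Whether it extends to that setting when $H\le1/2$ is not decided here.

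\section{Rough differential equations driven by fractional Brownian motions}

Let $B=(B^1,\dots,B^d)$ be indexed by $[0,1]$, with independent centered Gaussian components of covariance $R(s,t)=\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$, where $1/4<H<1$. Besides $\theta$ we use the exponents
\[
\gamma=\min(2H,1),\qquad\beta=2\min(H,1-H).
\]
They satisfy
\begin{equation}\label{exp}
2\gamma=2H+\beta,\qquad\tfrac12\le\theta=H/\gamma<\gamma,\qquad\beta\le\gamma\le2H,\qquad\beta+\gamma>1.
\end{equation}

Fix $1/4<\alpha<\min(H,1/3)$ and $1/\alpha<\mathsf p<4$. Rough paths are geometric, of step three, and denoted by the same letter as their first level. For an interval $I$, let $w_I$ be the increment of $w$ on $I$, let $N_I(w)$ be its homogeneous $\mathsf p$-variation norm, and let $\rho_I(w)$ be $|I|^\alpha$ times its homogeneous $\alpha$-H\"older norm. Thus $|w_I|\le N_I(w)\le\rho_I(w)$. We write $\Phi_I(x,w)$ for the terminal value of the solution of \eqref{sde} driven by $w$ on $I$ and started at $x$. We use the following facts from \cite[Chapters 9--11 and 15]{FV}.

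\begin{itemize}
\item Solutions are invariant under reparametrization. For $C_b^\infty$ vector fields they are smooth in the initial point and in parameters, with derivatives bounded in terms of $N_I(w)$.
\item There is $K_0\ge1$ such that
\begin{equation}\label{transl}
N_I(w+h)\le K_0\big(N_I(w)+\|h\|_{4/3\var;I}\big).
\end{equation}
\item A continuous centered Gaussian process with independent components, whose covariance has finite two-dimensional $1/\gamma$-variation, has a canonical lift. It is the limit in probability of the lifts of piecewise linear interpolations. This applies to $B$, for which the dyadic interpolations converge in the $\alpha$-H\"older topology and $|I|^{-H}\rho_I(B)$ has a Gaussian tail independent of $I$. Outside one null set, the lifts considered below commute with all Cameron--Martin translations of $B$.
\end{itemize}

Let $(\cH,\|\cdot\|)$ be the Cameron--Martin space of $B$, seen as a space of paths, and let $\langle B,h\rangle$ be the Wiener integral of $h\in\cH$. For a step function $g$, write $B(g)=\int g\,dB$. In dimension one,
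\begin{equation}\label{spectral}
\Var B(g)=c_H\int|\hat g(\zeta)|^2|\zeta|^{1-2H}d\zeta,
\end{equation}
and $\|h\|$ is equivalent to the norm of $\dot h$ in the $L^2$ Sobolev space $W^{H-1/2}(0,1)$. Put
\[
e_I(u)=\frac{|I\cap[0,u]|}{|I|},\qquad\xi_I=\big(\langle B^i,e_I\rangle\big)_{i\le d}\in\R^d.
\]
The Haar system is an unconditional basis of $W^s(0,1)$ for $|s|<1/2$ \cite{Tr}. More precisely, if $J^-$ and $J^+$ denote the halves of a dyadic interval $J$, then
\begin{equation}\label{riesz}
e_{[0,1]}\ \text{ and the functions }\ |J|^H(e_{J^-}-e_{J^+})\ \text{ form a Riesz basis}
\end{equation}
of each component of $\cH$. The coordinates of $h$ in this basis are $h(1)$ and $\frac12|J|^{-H}(h_{J^-}-h_{J^+})$. For a finite family of non-overlapping dyadic intervals, and $\mathsf m=2/(2-\gamma)$, we have
\begin{equation}\label{synth}
\Big\|\sum_Iz_Ie_I\Big\|\le C\big\|(|I|^{-H}z_I)_I\big\|_{\ell^{\mathsf m}},\qquad
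\big\|(|I|^H\langle h,e_I\rangle)_I\big\|_{\ell^{2/\gamma}}\le C\|h\|.
\end{equation}
For $H\le1/2$ the first bound is the embedding $L^{1/(1-H)}\subset W^{H-1/2}$. For $H>1/2$ it follows from \eqref{riesz} and $(\sum_{I\subset J}|z_I|)^2\le|J|\sum_{I\subset J}|z_I|^2/|I|$. The second bound is dual to the first.

Finally, for $h\in\cH$ there is a superadditive function of intervals $\varpi_h$ such that
\begin{equation}\label{embed}
\|h\|^2_{4/3\var;I}\le\min\big(|I|^\gamma\varpi_h(I),\,C|I|^{2H}\|h\|^2\big),\qquad\varpi_h([0,1])\le C\|h\|^2.
\end{equation}
For $H<1/2$ this is the variation embedding of \cite{FV2}. For $H\ge1/2$ it follows from H\"older's inequality, since $W^{H-1/2}$ embeds in $L^2$ and in $L^{1/(1-H)}$.

\begin{lemma}\label{young}
Let $1\le\varrho<2$ and $t_0<\dots<t_l$. Then
\[
N_{[t_0,t_l]}(w)^\varrho\le C_\varrho\Big(\|(w_{t_j})_j\|_{\varrho\var}^\varrho+\sum_jN_{[t_j,t_{j+1}]}(w)^\varrho\Big).
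\]
\end{lemma}

\begin{proof}
For grid points $s<t$, let $\varpi(s,t)$ be the quantity in parentheses computed on $[s,t]$. It is superadditive. We remove grid points one at a time, as in Young's argument, using Chen's relation and $2/\varrho>1$. This shows, first for $i=2$ and then for $i=3$, that the $i$-th level of $w$ on $[s,t]$ differs from the sum of the $i$-th levels on the grid intervals by at most $C\varpi(s,t)^{i/\varrho}$. That sum is itself at most $C\varpi(s,t)^{i/\varrho}$. An arbitrary increment splits into one between grid points and at most two inside grid intervals, and the result follows because $\varrho\le\mathsf p$.
\end{proof}

Except in Proposition \ref{hypo}, we make the following assumption.

\begin{hypothesis}\label{hyp}
The vector fields $V_1,\dots,V_d$ belong to $C_b^\infty(\R^n)$, and $[V_i,V_j]=\sum_l\omega_{ij}^lV_l$ for some functions $\omega_{ij}^l\in C_b^\infty(\R^n)$.
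\end{hypothesis}

Every uniformly elliptic $C_b^\infty$ system satisfies it. It is the structure relation used in \cite{BO}, without the requirement that the $V_i$ form a basis. The constants $C,c>0$ below depend only on $H$, $n$, $d$, the order $k$, and bounds on the $V_i$, the $\omega_{ij}^l$ and their derivatives. The derivative $V_iu$ is taken along the flow of $V_i$.

\section{Integration by parts near the initial time}

We begin by showing that a small change of a small driving signal can be undone by a finite dimensional correction.

\begin{lemma}\label{local}
Given $m$ and $M$, there is $c_0>0$ with the following property. Let $w$ be a rough path in $\R^m$ on an interval $I$, with $N_I(w)\le M$, whose last coordinate $e$ is nondecreasing from $0$ to $1$. For $x\in\R^n$ and $d\times m$ matrices with $|A|,|A'|\le c_0$, there is $z=z(x,A,A')\in\R^d$ such that
\[
\Phi_I(x,A'w+ze)=\Phi_I(x,Aw).
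\]
The function $z$ is smooth, its derivatives are bounded independently of $w$ and $I$, and
\begin{equation}\label{zexp}
z=(A-A')w_I+O\big(|A-A'|(|A|+|A'|)\big).
\end{equation}
Moreover, $z$ is determined by $x$ and the rough path $(Aw,A'w,e)$.
\end{lemma}

\begin{proof}
Let $X$ be the solution driven by $v=Aw$, and let $\mathbf J$ be its Jacobian. As in \cite[Lemma 3.1]{BO}, the vectors $Z_i=\mathbf J^{-1}V_i(X)$ solve the linear system $dZ_i=\sum_{j,l}\omega_{ji}^l(X)Z_l\,dv^j$. Writing $V=(V_1,\dots,V_d)$, we get $\mathbf J_u^{-1}V(X_u)=V(x)\mathsf M_u$, where $\mathsf M$ is the $d\times d$ fundamental solution of this system. If $A$ depends on a parameter $s$, Duhamel's formula gives
\[
\frac{d}{ds}\Phi_I(x,A_sw)=\mathbf J_{\max I}\,V(x)\int_I\mathsf M\,\dot A_s\,dw.
\]
The integrals $\int_I\mathsf M\,dw^j$ are components of a rough differential equation driven by $w$ with parameters $(x,A)$. For bounded $A$ they are therefore smooth with bounded derivatives, and equal to $w_I^j\,\mathrm{Id}+O(|A|)$. In particular $\int_I\mathsf M\,de$ is invertible when $A$ is small.

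Now solve the ordinary differential equation
\[
\dot z_s=\Big(\int_I\mathsf M\,de\Big)^{-1}\int_I\mathsf M\,(A-A')\,dw,\qquad z_0=0,
\]
where $\mathsf M$ is computed for the signal $(A+s(A'-A))w+z_se$. The right side is $O(|A-A'|)$, so the solution exists on $[0,1]$ if $c_0$ is small. The terminal value of the solution driven by this signal does not depend on $s$. Hence $z=z_1$ has all the stated properties.
\end{proof}

\begin{theorem}\label{ibp}
Let $k\ge1$. There is $c_1>0$ for which the following holds. Given $r\in(0,1]$, put $r_j=2^{-j}r$, let $E_0$ be the whole space, and let $E_j=\{N_{[0,r_{j-1}]}(B)\ge c_1\}$ for $j\ge1$. For all $x$ and $i_1,\dots,i_k$ there is a random variable $W$ such that
\[
V_{i_1}\cdots V_{i_k}P_1f(x)=\E\big(f(X_1^x)W\big)
\]
for all bounded Borel $f$, and
\begin{equation}\label{weight}
|W|\le C\sum_{j\ge0}\mathbf 1_{E_j}\big(r_j^{-H}+|\xi_{[0,r_j]}|\big)^k.
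\end{equation}
\end{theorem}

\begin{proof}
Write $N_j,e_j,\xi_j$ for the objects attached to $[0,r_j]$. Let $c$ be small and $c_1=c/(2K_0)$. Choose a smooth probability density $\varphi$ on $\R^{2d}$ supported in $\{|b|+|b'|\le c_1\}$, and define
\[
\chi_j(B)=\int\mathbf 1_{\{N_j(B+be_j+b'e_{j+1})\le c\}}\,\varphi(b,b')\,db\,db'.
\]
By \eqref{transl}, $\chi_j=1$ if $N_j(B)\le c_1$, and $\chi_j=0$ if $N_j(B)>2K_0c$. Let $\eta_0=\chi_0$ and $\eta_j=\chi_j-\chi_{j-1}$. Then $\sum_j\eta_j=1$ almost surely, and $\eta_j$ vanishes outside $E_j\cap\{N_j\le2K_0c\}$. Moreover $b\mapsto\eta_j(B+be_j)$ is smooth, with derivatives bounded uniformly in $B$ and $j$.

Put $x(s)=e^{s_kV_{i_k}}\cdots e^{s_1V_{i_1}}x$ and $u_j(s)=\E(f(X_1^{x(s)})\eta_j)$. The derivative we want is $\partial_{s_1}\cdots\partial_{s_k}\sum_ju_j$ at $s=0$. Disintegrate $\PP$ along the affine spaces $B^0+\R^de_j$. On any such space where $\eta_j$ is not identically zero, we may choose $B^0$ with $N_j(B^0)\le2K_0c$. Then $\eta_j(B^0+be_j)$ is supported in $|b|\le4K_0c$.

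Starting from $x(s)$ amounts to starting from $x$ and placing $k$ segments, with increments $s_1,\dots,s_k$, before the signal. Apply Lemma \ref{local} on $[-k,r_j]$ to the path $w$ that runs through $k$ unit segments in separate coordinates and then follows $(B^0/(2K_0c),e_j)$. If $c$ is small, we obtain for $|s|\le c$ and $|b|\le8K_0c$ a function $z(s,b)$ with bounded derivatives such that $z(0,b)=0$ and
\[
X_1^{x(s)}(B^0+be_j)=X_1^x\big(B^0+(b+z(s,b))e_j\big).
\]
Indeed the two solutions agree at time $r_j$, and $e_j$ is constant afterwards.

For $|s|$ below a fixed threshold, $b\mapsto b+z(s,b)$ is a diffeomorphism close to the identity. Taking it as the new variable moves the dependence on $s$ from $f$ to $\eta_j$, to the Jacobian determinant, and to the Gaussian density of $b$. The derivatives of order at most $k$ of this density are bounded by $C(\|e_j\|+|\xi_j|)^k$ times the density, and $\|e_j\|\le Cr_j^{-H}$. Differentiating at $s=0$ gives the $j$-th term of \eqref{weight}. For $s\ne0$, changing variables back bounds the derivatives of $u_j$ of order at most $k$ by $C\|f\|_\infty\E(\mathbf 1_{E_j}(r_j^{-H}+|\xi_j|)^k)$. Since
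\begin{equation}\label{Ej}
\PP(E_j)\le C\exp(-cr_j^{-2H}),\qquad j\ge1,
\end{equation}
the series may be differentiated term by term.
\end{proof}

\section{A change of time}

Suppose first that $H\ne1/2$, and put $a=|2H-1|=1-\beta$. The flow of the vector field $u^a\partial_u$ on $(0,\infty)$ is $\Psi_s(u)=(u^\beta+\beta s)^{1/\beta}$. It satisfies
\begin{equation}\label{flow}
\partial_s|\Psi_su-\Psi_sv|^{2H}=2H\,D(\Psi_su,\Psi_sv),\qquad D(u,v)=|u-v|^{2H-1}|u^a-v^a|.
\end{equation}
For a step function $g$ with compact support in $(0,\infty)$, set
\[
\cQ(g)=-\iint D(u,v)\,dg(u)\,dg(v).
\]
The argument rests on the positivity of this form.

\begin{lemma}\label{form}
Let $g$ be a step function with compact support in $[1,\infty)$.

(1) We have $\cQ(g)\ge0$. If $g$ is supported in $[1,M]$, then $\cQ(g)\le C_M\|g\|^2_{W^{1/2-H}}$.

(2) If $\chi\in C_c^\infty(0,\infty)$, then $\|\chi g\|^2_{W^{1/2-H}}\le C_\chi\cQ(g)$.

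(3) If $|b(0)|\le1$ and $|b'(x)|\le e^{-\beta x}$ on $[0,\infty)$, then
\[
\Big|\int g(u)u^{2H-2}b(\log u)\,du\Big|^2\le C\cQ(g).
\]
\end{lemma}

\begin{proof}
\emph{The case $H<1/2$.} Here $D(u,v)=\delta(|\log u-\log v|)$, where
\[
\delta(x)=\frac{1-e^{-ax}}{(1-e^{-x})^a},\qquad\delta'(x)=a(1-e^{-x})^{-a}\,\frac{e^{(1-a)x}-1}{e^x-1}.
\]
Both factors of $\delta'$ are positive and decreasing. Hence $-\delta''$ is positive and integrable at infinity. It is comparable to $x^{-1-a}$ near $0$. Put $\tilde g(x)=g(e^x)$. The identity $\delta(x)=-\int_0^\infty\min(x,y)\delta''(y)dy$ gives
\[
\cQ(g)=-\int_0^\infty\delta''(y)\,\|\tilde g(\cdot+y)-\tilde g\|_{L^2}^2\,dy.
\]
This proves (1), because $a/2=1/2-H$. It also shows that $\cQ(g)$ controls the Gagliardo integral of order $a/2$ of $\tilde g$ over pairs of points at distance at most $2$. As $\tilde g$ vanishes on $(-\infty,0)$, comparing consecutive unit intervals yields $\|\tilde g\|_{L^2[l,l+1]}\le C(1+l)\cQ(g)^{1/2}$ for $l\ge0$. This proves (2). It also proves (3), where the integral equals $\int\tilde g(x)e^{-ax}b(x)dx$.

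\emph{The case $H>1/2$.} Now $D$ is $C^1$, with a locally integrable mixed derivative. A computation gives $-\partial_u\partial_vD=a(uv)^{a-1}K(|\log u-\log v|)$, where, with $y=e^{-x}$,
\[
K(x)=a(1-y)^{a-1}(1+y^{1-a})-(1-a)(1-y)^{a-2}(y^{1-a}-y).
\]
Near $0$, $K$ is $x^{a-1}$ times a smooth function. At infinity, $K-a$ and $K'$ decay exponentially. The Fourier transform $\mu$ of $K(|x|)-a$ is thus continuous and $O((1+|\zeta|)^{-a})$. With $\tilde g(x)=e^{ax}g(e^x)$, we have
\[
\cQ(g)=a^2\Big(\int\tilde g\Big)^2+\frac a{2\pi}\int|\hat{\tilde g}(\zeta)|^2\mu(\zeta)\,d\zeta.
\]

We claim that $\mu(\zeta)\ge c(1+|\zeta|)^{-a}$. Let $\mathsf B$ be Euler's beta function. Integrating the second term of $K$ by parts in $y$, we find for $\operatorname{Re}s>a$
\[
\int_0^\infty K(x)e^{-sx}dx=(a-s)\mathsf B(a,s)+(a+s)\mathsf B(a,s+1-a).
\]
We subtract $a/s$ and continue analytically to $s=\pm i\zeta$, with $\zeta>0$. This gives $\mu(\zeta)=2\operatorname{Re}\mathsf n(\zeta)$, where by the reflection formula
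\begin{align*}
\mathsf n(\zeta)&=(a+i\zeta)\big(\mathsf B(a,-i\zeta)+\mathsf B(a,1-a+i\zeta)\big)\\
&=2\Gamma(a)\cos\Big(\frac{\pi a}2\Big)(a+i\zeta)\frac{\Gamma(-i\zeta)\,\Gamma(1-a+i\zeta)}{\Gamma(\frac a2-i\zeta)\,\Gamma(1-\frac a2+i\zeta)}.
\end{align*}
The function $\phi(x)=\arg(x+i\zeta)$ is decreasing and convex on $[0,\infty)$. Hence $\Delta(x)=\phi(x)-\phi(x+a/2)$ is positive and decreasing. Euler's product gives
\[
\arg\mathsf n(\zeta)=\phi(a)+\sum_{l\ge0}\big(\Delta(l)-\Delta(l+1-a)\big).
\]
The $l$-th term lies between $0$ and $\Delta(l)-\Delta(l+1)$. Therefore
\[
0\le\arg\mathsf n(\zeta)\le\phi(a)+\Delta(0)=\frac\pi2-\Delta(a/2).
\]
Now $\Delta(a/2)\ge c\min(\zeta,1/\zeta)$, while $|\mathsf n(\zeta)|$ is comparable to $1/\zeta$ on $(0,1]$ and to $\zeta^{1-a}$ on $[1,\infty)$. The claim follows.

Thus $\cQ(g)$ is comparable to $(\int\tilde g)^2+\|\tilde g\|^2_{W^{-a/2}}$, which gives (1) and (2). The integral in (3) equals $b(\infty)\int\tilde g+\int\tilde g\,(b-b(\infty))$. Since $b-b(\infty)$ extends to a function of bounded $W^1(\R)$ norm, (3) follows too.
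\end{proof}

Given $r\in(0,1]$, put $\sigma(u)^2=(1+u/r)^{-\beta}$, and let $\sigma_I^2$ be the mean of $\sigma^2$ on $I$. When $|I|\le r$, $\sigma$ is comparable to $\sigma_I$ on $I$.

\begin{proposition}\label{time}
Let $H\in(1/4,1)$ and $r\in(0,1]$. There are an increasing function $\psi$ with $\psi(0)=0$, and a centered Gaussian process $Y$ on $[0,1]$, independent of $B$ and with i.i.d.\ components, such that $B+Y$ has the law of a fractional Brownian motion composed with $\psi$. They have the following properties.

(1) $0\le\psi'-1\le C\sigma^2$ and $\psi(1)\le1+Cr^\beta$.

(2) $\Var Y(g)\le C\sigma_I^2\Var B(g)$ if $g$ is supported in an interval $I$ with $|I|\le r$.

(3) Let $\|\cdot\|_Y$ be the Cameron--Martin norm of $Y$. Then $\|be_{[0,r]}\|_Y\le Cr^{-H}|b|$ for $b\in\R^d$. If $\langle B,h\rangle=B(\varphi)$ for a step function $\varphi$ supported in $[0,r]$, then $\|h\|_Y\le C\|h\|$.
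\end{proposition}

\begin{proof}
We may take $d=1$. If $H=1/2$, let $\psi(u)=u+\min(u,r)$ and let $Y$ be a Brownian motion stopped at time $r$.

Let $H\ne1/2$. We set $\psi(u)=r\big(\Psi_1(1+u/r)-\Psi_1(1)\big)$. Then (1) follows from $\Psi_1'(u)=(1+\beta u^{-\beta})^{1/\beta-1}$ and $\beta<1$. By self-similarity and stationarity of increments, it suffices to prove the other assertions for $r=1$, on the time axis shifted to $[1,\infty)$, where the change of time is $\Psi_1$. By \eqref{flow}, the difference between the variances of $\int g\,d(B\circ\Psi_1)$ and $B(g)$ is
\begin{equation}\label{varY}
H\int_0^1\cQ(g\circ\Psi_s^{-1})\,ds.
\end{equation}
It is nonnegative, and we define $Y$ by taking it as $\Var Y(g)$.

Let $g$ be supported in $[u_0,u_0+1]$. Then $g\circ\Psi_s^{-1}$ is supported in $[u_0,Cu_0]$. Under dilations of time, $\cQ$ is homogeneous of degree $2H-\beta$ and $\Var B(\cdot)$ of degree $2H$. The maps $u\mapsto\Psi_s(u_0u)/u_0$ are uniformly smooth diffeomorphisms on $[1,2]$. So Lemma \ref{form}(1) bounds \eqref{varY} by $Cu_0^{-\beta}\Var B(g)$, which is (2).

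For (3), let $h$ be either $e_{[1,2]}$, or the path associated with a step function $\varphi$ supported in $[1,2]$ with $\Var B(\varphi)=1$. We must prove that $|\int g\,dh|^2\le C\Var Y(g)$ for all $g$. By \eqref{varY}, it is enough to bound $|\int g\,dh|^2$ by $C\cQ(g\circ\Psi_s^{-1})$ for each $s\in[0,1]$. Use a smooth cutoff to split $\dot h$ into a part supported in $[1,4]$ and a part supported in $[3,\infty)$. The first part is bounded in $W^{H-1/2}$, and Lemma \ref{form}(2) applies to it. The second part vanishes when $h=e_{[1,2]}$. In the other case, for $u\ge3$,
\[
u^{2-2H}\dot h(u)=H(2H-1)\int_1^2\varphi(v)(1-v/u)^{2H-2}dv.
\]
This is a smooth function of $1/u$, with bounds independent of $\varphi$. After the substitution $v=\Psi_s(u)$, that is $u=v(1-\beta sv^{-\beta})^{1/\beta}$, the second part of $dh$ therefore becomes $Cv^{2H-2}b(\log v)\,dv$ with $b$ as in Lemma \ref{form}(3). This finishes the proof.
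\end{proof}

The covariance of $Y$ is $R(\psi u,\psi v)-R(u,v)$. It has finite $1/\gamma$-variation, so $(B,Y)$ has a canonical lift. We shall need to bound this lift when $B$ is atypical.

\begin{lemma}\label{joint}
For a dyadic interval $I$ with $|I|\le r$, and $L\ge1$, we have almost surely
\[
\PP\Big(N_I\Big(\frac B{\rho_I(B)},\frac Y{\sigma_I|I|^H}\Big)>L\ \Big|\ B\Big)\le Ce^{-cL^2}.
\]
\end{lemma}

\begin{proof}
Rescale $I$ to $[0,1]$ and call the normalized pair $Z=(\hat B,\hat Y)$. By interpolation of $B$ and Fatou's lemma, we may suppose that $\hat B$ is a deterministic piecewise linear path with $\rho_{[0,1]}(\hat B)\le2$. The iterated integral $Z_{st}^{\mathsf w}$ of a word $\mathsf w$ of length $j\le3$ is a Gaussian polynomial of degree at most $j$. By hypercontractivity and Kolmogorov's criterion for rough paths \cite[Appendix A]{FV}, it suffices to prove that
\[
\|Z_{st}^{\mathsf w}\|_{L^2}\le C|t-s|^{j\alpha}.
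\]
We use induction on $j$. The bound is clear for words in $\hat B$ alone, and for powers of a single $\hat Y^i$.

Suppose that some $\hat Y^i$ occurs exactly once. Then $Z_{st}^{\mathsf w}=\int_s^tg\,d\hat Y^i$, where $g(u)=Z_{su}^{\mathsf w'}Z_{ut}^{\mathsf w''}$ is independent of $\hat Y^i$. By Chen's relation and the induction hypothesis,
\[
\|g(u)\|_{L^2}\le C|t-s|^{(j-1)\alpha},\qquad\|g(u)-g(v)\|_{L^2}\le C|u-v|^\alpha|t-s|^{(j-2)\alpha}.
\]
Since $\alpha>1/2-H$, Proposition \ref{time}(2) and \eqref{spectral} give $\|Z_{st}^{\mathsf w}\|_{L^2}\le C|t-s|^{H+(j-1)\alpha}$.

The remaining words contain one $\hat Y^i$ twice and one $\hat B^l$ once. The shuffle relations reduce them to $\int_s^t(\hat Y_u^i-\hat Y_s^i)^2d\hat B_u^l$. The variance of this integral is twice the second moment of the integral in which one factor is replaced by an independent copy, and the preceding case covers the latter. To bound the mean, note that
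\[
\Var(Y_u^i-Y_s^i)=(\psi u-\psi s)^{2H}-(u-s)^{2H}
\]
has derivative $O(\sigma_I^2(u-s)^{2H-1})$ in $u$, by Proposition \ref{time}(1). After normalization, an integration by parts bounds the mean by $C|t-s|^{2H+\alpha}$.
\end{proof}

\section{Estimates under the tilted measure}

In this section we fix $x$ and a Borel function $0\le f\le1$. We write $F(w)=f(\Phi_{[0,1]}(x,w))$ and $F=F(B)$, and we assume that
\[
\E F\ge e^{-q}.
\]
Let $\kappa\in(0,1]$ be a constant, to be chosen in Proposition \ref{tilt}. The number $q$ is assumed to exceed a threshold that may depend on $\kappa$, but the constants $C,c$ do not depend on $\kappa$. We put $L=\log q$. We write $A\prec A'$ if $A\le q^{-c}A'$ for large $q$, so that powers of $L$ do not affect this relation.

Choose powers of two $r$ and $\tau$, and define $\Lambda$, by
\[
\kappa/4<qr^{2\gamma}\le\kappa,\qquad\tfrac12q^{\varepsilon-1}<\tau\le q^{\varepsilon-1},\qquad\Lambda=qr^\beta.
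\]
Then $\Lambda r^{2H}\le\kappa$, and for fixed $\kappa$ both $\Lambda$ and $r^{-2H}$ are of order $q^\theta$. By \eqref{exp}, we can fix $\varepsilon=\varepsilon(H)>0$ so small that
\begin{equation}\label{scales}
\tau\prec r,\qquad\Lambda\tau^\gamma\prec1,\qquad(q\tau^\beta)^{1/\gamma}\prec\tau^{-1}\prec q.
\end{equation}

We use Gaussian isoperimetry in the manner of \cite{CLL}. By a union bound, there is a compact set of paths $B'$, of probability at least $1/2$, on which
\[
\rho_I(B')+|I|^{2H}|\xi_I(B')|\le C|I|^H\log(e/|I|)\quad\text{for all dyadic }I.
\]
Let $G$ be the set of sums $B'+h$ with $B'$ in this set and $\|h\|\le2\sqrt q$. Borell's inequality gives $\PP(G^c)\le e^{-2q}$. Write $\rho_I=\rho_I(B)$. On $G$, by \eqref{transl} and \eqref{embed},
\begin{equation}\label{budget}
\rho_I^2\le C|I|^{2H}\log^2(e/|I|)+C\min\big(|I|^\gamma\varpi_h(I),\,q|I|^{2H}\big),\qquad\varpi_h([0,1])\le Cq.
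\end{equation}

For a partition $\cP$ of $[0,1]$ into dyadic intervals, let $w^\cP=\sum_{I\in\cP}w_Ie_I$ be the linear interpolation of $w$, and let $\cT$ be the set of dyadic intervals that contain a member of $\cP$. For $U=\sum z_Ie_I$ with random coefficients, $\langle B,U\rangle$ means $\sum\xi_I\cdot z_I$. The next lemma adapts a partition to each path of $G$, while using few partitions in all.

\begin{lemma}\label{partition}
One can assign measurably to each $B\in G$ a dyadic partition $\cP$, taking at most $e^\Lambda$ different values, with the following properties.

(1) $\#\cP\le2/\tau$. Each $I\in\cP$ satisfies $q^{-C}\le|I|\le\tau$, $\rho_I\le L^{-2}$ and $|\xi_I|\le C|I|^{-\gamma}$.

(2) $\sum_{I\in\cP}|I|^{-\gamma}\rho_I^2+\|B^\cP\|^2+|\langle B,B^\cP\rangle|\le Cq$.

(3) $\sum_{J\in\cT}\sigma_J^2\prec\Lambda$.
\end{lemma}

\begin{proof}
Put $d_J=|J|^H(\xi_{J^-}-\xi_{J^+})$. Since $\xi_J=\frac12(\xi_{J^-}+\xi_{J^+})$, we have
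\[
\xi_I=\xi_{[0,1]}+\frac12\sum_{J\supsetneq I}\pm|J|^{-H}d_J.
\]
Round $\xi_{[0,1]}$ and each $d_J$ to the nearest point of $\tau^{-\beta/2}\mathbb Z^d$, and let $\tilde\xi_I$ be the resulting sum. For $|I|\le\tau$ we have $|\tilde\xi_I-\xi_I|\le C_0\tau^{-\beta/2}|I|^{-H}\le C_0|I|^{-\gamma}$. Call such an interval \emph{bad} if $\rho_I>L^{-2}$ or $|\tilde\xi_I|>(C_0+2)|I|^{-\gamma}$. Let $\cP$ consist of the maximal dyadic intervals of length at most $\tau$ that are not bad.

By \eqref{budget}, at most $Cq\ell^\gamma L^4$ intervals of length $\ell$ are bad for the first reason. The second reason forces $|I|^H|\langle h,e_I\rangle|\ge\ell^{-\beta/2}$. By \eqref{synth}, this happens at most $C(q\ell^\beta)^{1/\gamma}$ times. Since these counts are integers and $\beta\le\gamma\le1$, the number $n_\ell$ of bad intervals of length $\ell$ satisfies
\begin{equation}\label{count}
n_\ell\le(Cq\ell^\beta L^4)^{1/\gamma}.
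\end{equation}
In particular $n_\ell=0$ for $\ell\le q^{-2/\beta}$, so only $O(L)$ lengths occur. Together with \eqref{scales}, this proves (1).

The partition is determined by the list of intervals that are bad for the first reason, and by the rounded coefficients with $|J|\ge q^{-2/\beta}$. For these $J$ we have $|d_J(B')|\le CL$, while $\sum_J|d_J(h)|^2\le Cq$ by \eqref{riesz}. So at most $C(1+q\tau^\beta)$ rounded coefficients are nonzero, and each is $O(\sqrt q)$. The logarithm of the number of possible partitions is thus at most $C(1+q\tau^\beta)L^5\prec\Lambda$.

The first term in (2) is at most $C(q+L^2/\tau)\le Cq$ by \eqref{budget}. In the same way, \eqref{riesz} gives
\[
|B_1|^2+|\xi_{[0,1]}|^2+\sum_{J\in\cT\setminus\cP}\big(|J|^{-2H}|B_{J^-}-B_{J^+}|^2+|d_J|^2\big)\le Cq.
\]
Expanding $B^\cP$ in the basis \eqref{riesz} now bounds the other two terms.

In (3), the intervals of length at least $\tau$ contribute at most $2\tau^{-1}\int_0^1\sigma^2\le C\tau^{-1}r^\beta L\prec\Lambda$. The others are halves of bad intervals, so it remains to sum $\sigma_J^2$ over the bad intervals of a given length $\ell$. If $H\ge1/2$, the sum is at most $n_\ell\le Cq\tau^\beta L^4\prec\Lambda$. If $H<1/2$, then $\beta=\gamma>1/2$ and $\int\sigma^4\le Cr$. By the Cauchy--Schwarz inequality and \eqref{count}, the sum is at most
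\[
C(n_\ell r/\ell)^{1/2}\le CL^4q^{1/(4\beta)}\prec\Lambda.\qedhere
\]
\end{proof}

Let $\psi$ and $Y$ be given by Proposition \ref{time} for the present value of $r$. The next estimate is the main step. With $q$ in place of $\Lambda$, it would follow from H\"older's inequality.

\begin{proposition}\label{laplace}
For every $h\in\cH$ with $\|h\|_Y<\infty$,
\[
\E\big(F\mathbf 1_Ge^{\langle B,h\rangle}\big)\le\exp\big(C(\Lambda+\|h\|^2+\|h\|_Y^2)\big)\,\E F.
\]
\end{proposition}

\begin{proof}
Put $\lambda=\psi(1)^H=1+O(r^\beta)$. Invariance under reparametrization and self-similarity give
\begin{equation}\label{identity}
\E F(B+Y)=\E F(\lambda B).
\end{equation}
We shall bound the right side from above and the left side from below.

\emph{Step 1: two changes of variables.} Put $y_I=L\sigma_I|I|^H$. For $B\in G$ with partition $\cP$, let $\mathcal Y_B$ be the set of $Y$ such that
\[
\|Y^\cP\|^2\le\Lambda,\qquad N_I\big(B/(L\rho_I),Y/y_I\big)\le1\quad\text{for all }I\in\cP.
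\]
This set is invariant under $Y\mapsto-Y$. By Proposition \ref{time}(1), $\E|Y_J|^2\le C\sigma_J^2|J|^{2H}$ for every $J$. So \eqref{riesz} gives $\E(\|Y^\cP\|^2\mid B)\le C\sum_{\cT}\sigma_J^2\prec\Lambda$. With Lemma \ref{joint}, we see that $\mathcal Y_B$ has conditional probability at least $1/2$.

Consider the two pairs of signals
\[
\text{(a)}\quad(v,v')=(\lambda B,B),\qquad\qquad\text{(b)}\quad(v,v')=(B,B+Y).
\]
Let $E$ be the event $\{B\in G\}$ in case (a), and $\{B\in G,\ Y\in\mathcal Y_B\}$ in case (b). For $I\in\cP$, let $x_I$ be the value at time $\min I$ of the solution driven by $v$. Apply Lemma \ref{local} with $w=(B/\rho_I,e_I)$ in case (a), and with $w=(B/(L\rho_I),Y/y_I,e_I)$ in case (b). The matrices involved are $O(1/L)$. On $E$ we obtain $z_I$ with $\Phi_I(x_I,v'+z_Ie_I)=\Phi_I(x_I,v)$. Thus
\begin{equation}\label{match}
F(v'+U)=F(v),\qquad U=\sum_{I\in\cP}z_Ie_I.
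\end{equation}

Let $z_I(b)$ be the value of $z_I$ when $B$ is replaced by $B+be_I$, for $|b|\le1/L$. It is a smooth function of the matrix entries, and it vanishes when $\lambda=1$ in case (a), or when the coefficient of $Y$ is zero in case (b). By \eqref{zexp} and Taylor's formula, in case (a)
\begin{equation}\label{za}
z_I=(\lambda-1)B_I+O(r^\beta\rho_I^2),\qquad|\partial_bz_I(b)|\le Cr^\beta.
\end{equation}
In case (b), where $x_I$ does not depend on $Y$,
\begin{equation}\label{zb}
\begin{gathered}
z_I=-Y_I+O\big(y_I(L\rho_I+y_I)\big),\qquad|\partial_bz_I(b)|\le Cy_I,\\
|z_I(B,Y)+z_I(B,-Y)|\le Cy_I^2.
\end{gathered}
\end{equation}

Fix $Y$ and a value of $\cP$. The map $B\mapsto B+U$ preserves each affine space $B+\{\sum_{\cP}b_Ie_I\}$. It is injective on the part of $E$ with partition $\cP$. Indeed, suppose that $B$ and $B+\sum b_Ie_I$ lie in this part and have the same image, and let $I$ be the first interval with $b_I\ne0$. The two paths have the same $x_I$, and $|b_I|\le2L^{-2}$. Then $b_I+z_I(b_I)=z_I(0)$, which contradicts $|\partial_bz_I|\le1/2$.

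On each affine space, the map extends smoothly to a neighborhood of these points. Its Jacobian matrix is block triangular, with determinant
\[
\prod_I\det(\mathrm{Id}+\partial_bz_I)\ge e^{-C\Lambda}.
\]
In case (a) this holds because $r^\beta\#\cP\le\Lambda$. In case (b) we have $|I|^H\le r^{\beta/2}\le C\sigma_I$, so that $\sum y_I\le CL\sum\sigma_I^2\prec\Lambda$. We apply the finite dimensional change of variables formula on each affine space, and then sum over the at most $e^\Lambda$ values of $\cP$. For every measurable $\Theta\ge0$, this gives
\begin{equation}\label{cov}
\E\Big(\mathbf 1_E\,\Theta(B+U,Y)\,e^{-\langle B,U\rangle-\frac12\|U\|^2}\Big)\le e^{C\Lambda}\,\E\,\Theta(B,Y).
\end{equation}

\emph{Step 2: the right side of \eqref{identity}.} In case (a), write $U=(\lambda-1)B^\cP+U'$. By \eqref{za} and Lemma \ref{partition},
\[
|\langle B,U\rangle|\le Cr^\beta\Big(q+\sum|I|^{-\gamma}\rho_I^2\Big)\le C\Lambda,\qquad\|(\lambda-1)B^\cP\|^2\le C\Lambda.
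\]
If $H\le1/2$, the triangle inequality gives $\|U'\|\le Cr^\beta\sum|I|^{-H}\rho_I^2\le C\Lambda\tau^H$. If $H>1/2$, we use \eqref{synth} and $\rho_I^2\le Cq|I|^{2H}$ to get $\|U'\|^2\le Cr^{2\beta}q\sum\rho_I^2\le C\Lambda^2\tau$. In both cases $\|U'\|^2\le C\Lambda^2\tau^\gamma\prec\Lambda$. Taking $\Theta=F(B)$ in \eqref{cov} and using \eqref{match}, we obtain
\begin{equation}\label{upper}
\E F(\lambda B)\le e^{C\Lambda}\E F+\PP(G^c)\le2e^{C\Lambda}\E F.
\end{equation}

\emph{Step 3: the left side of \eqref{identity}.} In case (b), write $U=-Y^\cP+U'$ and $a_I=L\rho_I+y_I\le1$. By \eqref{synth} and \eqref{zb}, $\|U'\|\le CL\|(\sigma_Ia_I)_I\|_{\ell^{\mathsf m}}$. If $H\ge1/2$, then $\mathsf m=2$, and $\|U'\|^2\prec\Lambda$ by Lemma \ref{partition}(3). If $H<1/2$, put $\nu=2/(1-2H)$, so that $1/\mathsf m=1/2+1/\nu$. Since $H\nu>1$, we have $\int\sigma^\nu\le Cr$. H\"older's inequality gives
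\begin{align*}
\|U'\|^2&\le CL^2\Big(\sum|I|^{-2H}a_I^2\Big)\Big(\sum\sigma_I^\nu|I|^{H\nu}\Big)^{2/\nu}\\
&\le CL^4q\,(\tau^{H\nu-1}r)^{2/\nu}=CL^4\Lambda\,(\tau/r)^{4H-1}\prec\Lambda.
\end{align*}
Thus $\|U\|^2\le C\Lambda$ on $E$. Moreover, by \eqref{zb}, the part of $\langle B,U\rangle$ that is even in $Y$ is bounded by
\[
C\sum|\xi_I|y_I^2\le CL^2\sum\sigma_I^2\prec\Lambda.
\]

Now take $\Theta=F(B+Y)\exp(\langle B,h\rangle-\langle Y,h\rangle_Y)$. The translation of $(B,Y)$ by $(h,-h)$ leaves $B+Y$ unchanged. By the Cameron--Martin theorem,
\[
\E\,\Theta=e^{(\|h\|^2+\|h\|_Y^2)/2}\,\E F(B+Y).
\]
By \eqref{match}, the integrand on the left of \eqref{cov} is $\mathbf 1_EF(B)e^{\langle B,h\rangle}e^{\Xi}$, where
\[
\Xi=\langle U,h\rangle-\langle Y,h\rangle_Y-\langle B,U\rangle-\tfrac12\|U\|^2.
\]
The preceding estimates show that $\frac12(\Xi(B,Y)+\Xi(B,-Y))\ge-C\Lambda-\|h\|^2$ on $E$. We integrate over the symmetric set $\mathcal Y_B$ and use the convexity of the exponential. The left side of \eqref{cov} is then at least
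\[
\tfrac12e^{-C\Lambda-\|h\|^2}\,\E\big(F\mathbf 1_Ge^{\langle B,h\rangle}\big).
\]
Combining this with \eqref{identity} and \eqref{upper} completes the proof.
\end{proof}

\begin{proposition}\label{tilt}
Let $k$, $c_1$ and $E_1=\{N_{[0,r]}(B)\ge c_1\}$ be as in Theorem \ref{ibp}. If $\kappa$ is small enough, then for all large $q$,
\[
\E\big(F|\xi_{[0,r]}|^k\big)\le Cr^{-2Hk}\,\E F,\qquad\E(F\mathbf 1_{E_1})\le e^{-\Lambda/2}\,\E F.
\]
\end{proposition}

\begin{proof}
The contribution of $G^c$ to the first expectation is at most $Cr^{-Hk}e^{-q}$, and its contribution to the second is at most $e^{-2q}$. Both are acceptable. We may therefore work with the measure $\mathbb Q=F\mathbf 1_G\PP/\E F$, whose mass is at most $1$. By Propositions \ref{time}(3) and \ref{laplace},
\begin{equation}\label{subg}
\int e^{r^Hb\cdot\xi_{[0,r]}}d\mathbb Q\le e^{C_1(\Lambda+|b|^2)},\qquad\int e^{B(\varphi)}d\mathbb Q\le e^{C_1(\Lambda+\Var B(\varphi))}
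\end{equation}
for $b\in\R^d$ and for $\R^d$-valued step functions $\varphi$ supported in $[0,r]$. The first bound gives $\mathbb Q(r^H|\xi_{[0,r]}|>s)\le Ce^{C_1\Lambda-cs^2}$. Hence $\int|\xi_{[0,r]}|^kd\mathbb Q\le C(r^{-H}\sqrt\Lambda)^k\le Cr^{-2Hk}$.

Define $l_0$ by $2^{l_0}\le q<2^{l_0+1}$. For $0\le l\le l_0$, divide $[0,r]$ into $2^l$ equal intervals $I$, and let $S_l=\sum|B_I|^2$. Let $\Sigma$ be the covariance matrix of these increments. Summing along rows, and using $r^\gamma\le q^{-1/2}$, we get
\[
\|\Sigma\|_{\rm op}\le Cr^{2H}2^{-l\gamma},\qquad\operatorname{tr}\Sigma=d\,r^{2H}2^{l(1-2H)}\le d\,q^{1/2-\gamma}.
\]
Put $\mu=1/(8C_1\|\Sigma\|_{\rm op})$. In \eqref{subg}, take $\varphi=\sqrt{2\mu}\sum g_I\mathbf 1_I$ and average over independent standard Gaussian vectors $g_I$. We find
\[
\int e^{\mu S_l}d\mathbb Q\le e^{C_1\Lambda}\det(\mathrm{Id}-4C_1\mu\Sigma)^{-1/2}\le e^{C_1\Lambda+4C_1\mu\operatorname{tr}\Sigma}.
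\]
So, outside a set of $\mathbb Q$-measure at most $(l_0+1)e^{-\Lambda}$,
\[
S_l\le C\big(\kappa2^{-l\gamma}+q^{1/2-\gamma}\big)\quad\text{for all }l\le l_0.
\]
At level $l_0$, \eqref{budget} also gives $\sum\rho_I^2\le C(r/q)^\gamma qL^2\le Cq^{1/2-\gamma}L^2$ on $G$.

Fix $0<\nu<(\gamma-1/2)/2$, and let $1/\varrho=1/2+\nu$. An interval between grid points of level $l_0$ is a union of at most two intervals of each level. By the Minkowski and H\"older inequalities, the $\varrho$-variation of $B$ along this grid is at most $C\sum_l2^{l\nu}S_l^{1/2}$. Outside the exceptional set, Lemma \ref{young} now gives
\[
N_{[0,r]}(B)\le C\sqrt\kappa+CLq^{\nu-(\gamma-1/2)/2}.
\]
This is less than $c_1$ if $\kappa$ is small and $q$ is large.
\end{proof}

\section{Logarithmic gradient bounds}

We now fix $\kappa$ as in Proposition \ref{tilt} and prove the main result.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}. Let $H\in(1/4,1)$, $\theta=\max(H,1/2)$ and $k\ge1$. There is a constant $C$ such that, for all Borel $f:\R^n\to[0,1]$, all $x\in\R^n$, $t\in(0,1]$ and $i_1,\dots,i_k$,
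\[
|V_{i_1}\cdots V_{i_k}P_tf(x)|\le\frac C{t^{kH}}\,P_tf(x)\Big(\log\frac e{P_tf(x)}\Big)^{k\theta}.
\]
The right side is read as $0$ when $P_tf(x)=0$.
\end{theorem}

\begin{proof}
By self-similarity, $P_t$ is the operator $P_1$ of the vector fields $t^HV_i$. These satisfy Hypothesis \ref{hyp} with the functions $t^H\omega_{ij}^l$, hence with bounds uniform in $t\le1$. So we may take $t=1$.

If $\E F=0$, the derivative vanishes by Theorem \ref{ibp}. Otherwise let $q=\max(q_0,\log(1/\E F))$, where $q_0\ge2$ is the threshold of the preceding section. Apply Theorem \ref{ibp} with the corresponding $r$. By Proposition \ref{tilt}, the term $j=0$ of \eqref{weight} contributes at most
\[
Cr^{-2Hk}\,\E F\le Cq^{k\theta}\,\E F.
\]
For $j\ge1$ we have $E_j\subset E_1$. H\"older's inequality with exponent $q$, together with $(\E F)^{-1/q}\le e$, bounds the $j$-th contribution by
\[
C(r_j^{-H}\sqrt q)^k\,\big(\E(F\mathbf 1_{E_1})\big)^{1-1/q}\le C(r_j^{-H}\sqrt q)^ke^{-\Lambda/4}\,\E F.
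\]
Since $\Lambda\ge cq^\theta$, the $O(\log q)$ indices with $r_j^{-H}\le q$ contribute at most $C\,\E F$ in total. By \eqref{Ej} and the Cauchy--Schwarz inequality, the other indices contribute at most $Ce^{-cq^2}\le C\,\E F$.
\end{proof}

\begin{corollary}\label{Lp}
Under the same assumptions, for all bounded Borel $f$ and all $p>1$,
\[
|V_{i_1}\cdots V_{i_k}P_tf(x)|\le\frac C{t^{kH}}\Big(\frac p{p-1}\Big)^{k\theta}\big(P_t|f|^p(x)\big)^{1/p},
\]
with $C$ independent of $p$. If $f\ge0$ and $P_tf(x)=1$, then
\[
|V_{i_1}\cdots V_{i_k}P_tf(x)|\le\frac C{t^{kH}}\,P_t\big(f\log^{k\theta}(e+f)\big)(x).
\]
\end{corollary}

\begin{proof}
Conditioning the weight of Theorem \ref{ibp} on $X_t^x$, we may write
\[
t^{kH}V_{i_1}\cdots V_{i_k}P_tf(x)=\E\big(f(X_t^x)S\big),
\]
where $S$ is a function of $X_t^x$. Apply Theorem \ref{main} to the indicator functions of $\{\pm S>s\}$. This gives $\PP(|S|>s)\le2e\exp(-cs^{1/(k\theta)})$. Hence $\|S\|_{L^{p'}}\le C(p')^{k\theta}$, and the first bound follows from H\"older's inequality. The second follows from
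\[
uv\le u\big(2\log(e+u)\big)^{k\theta}+v\exp\big(\tfrac12v^{1/(k\theta)}\big),\qquad u,v\ge0,
\]
with $u=f(X_t^x)$ and $v$ a small multiple of $|S|$.
\end{proof}

\begin{corollary}\label{rls}
Assume Hypothesis \ref{hyp} and $1/4<H\le1/2$. For bounded Borel $f>0$ and $t\in(0,1]$, we have the reverse logarithmic Sobolev inequality
\begin{equation}\label{RLS}
\sum_{i=1}^d(V_iP_tf)^2\le\frac C{t^{2H}}\,P_tf\,\big(P_t(f\log f)-P_tf\log P_tf\big).
\end{equation}
If $\mathbf d$ is the Carnot--Carath\'eodory distance of the vector fields $V_i$, then for all $p>1$,
\[
(P_tf(x))^p\le P_tf^p(y)\,\exp\Big(\frac{Cp}{p-1}\,\frac{\mathbf d(x,y)^2}{t^{2H}}\Big).
\]
\end{corollary}

\begin{proof}
For $k=1$, the variable $S$ above is centered and has a Gaussian tail. So $\E e^{\mu S}\le e^{C\mu^2}$ for all real $\mu$. If $P_tf(x)=1$, the entropy inequality gives
\[
\mu\,\E\big(f(X_t^x)S\big)\le P_t(f\log f)(x)+C\mu^2.
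\]
Optimizing over $\mu$ proves \eqref{RLS}.

The Harnack inequality follows by a classical argument (compare \cite{ATW}), which needs no semigroup property. By approximation, we may suppose that $f\in C_b^\infty$ is bounded away from zero. Let $(x_s)_{s\in[0,1]}$ be a horizontal curve from $x$ to $y$ of speed at most $\ell$, and let $p_s=1+s(p-1)$. Let $\mathcal E_s$ be the entropy of $f^{p_s}/P_tf^{p_s}(x_s)$ under the law of $X_t^{x_s}$. By \eqref{RLS},
\[
\frac d{ds}\,\frac{\log P_tf^{p_s}(x_s)}{p_s}\ge\frac{p-1}{p_s^2}\,\mathcal E_s-\frac{C\ell}{t^Hp_s}\sqrt{\mathcal E_s}\ge-\frac{C^2\ell^2}{4(p-1)t^{2H}}.
\]
It remains to integrate over $s$ and minimize over the curve.
\end{proof}

\section{Optimality}

The rate $t^{-kH}$ is already attained by $X_t^x=x+B_t$. We now show that the power of the logarithm is optimal as well.

For $H>1/2$, our examples use the fact that a fast, nearly linear signal has a comparatively small Cameron--Martin norm. Boedihardjo, Geng and Wang \cite{BGW} use the same mechanism for lower tail estimates. Let $d=2$ and $Z=B_1^1$, and write
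\[
B_u^1=ZR(u,1)+\bar B_u^1,\qquad\bar B=(\bar B^1,B^2).
\]
Then $\bar B$ is independent of $Z$, and $H\le\partial_uR(u,1)\le2H$. Fix $\varrho\in(1/H,2)$. By Fernique's theorem and scaling,
\begin{equation}\label{bridge}
\PP\big(\|\bar B\|_{\varrho\var;I}>s\big)\le C\exp(-cs^2|I|^{-2H}).
\end{equation}
For a large integer $T$, put $\pi_T=\PP(T\le Z\le2T)\ge e^{-2T^2/3}$.

\begin{proposition}\label{sharp}
For every $H\in(1/4,1)$ there is a uniformly elliptic $C_b^\infty$ system, with $d=n$, such that for each $k\ge1$ the bound of Theorem \ref{main} at $t=1$ becomes false if $\theta$ is replaced by any $\theta'\in(0,\theta)$.
\end{proposition}

\begin{proof}
If $H\le1/2$, take $X_1^x=x+B_1$ on $\R$ and $f=\mathbf 1_{[T,\infty)}$. As $T\to\infty$, we have $(P_1f)^{(k)}(0)\sim T^kP_1f(0)$ and $\log(1/P_1f(0))\sim T^2/2$.

If $H>1/2$, take on $\R^2$
\[
V_1=\partial_1-\sin(x_2)\,\partial_2,\qquad V_2=\partial_2,\qquad f=\tfrac12\big(\mathbf 1_{[T,2T]\times[-1,1]}+e^{-T^2}\big),
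\]
and let $u(y)=P_1f(0,y)$. Divide $[0,1]$ into $T$ equal intervals. When $T\le Z\le2T$, the increment of $ZR(\cdot,1)$ on each of them lies in $[H,4H]$. In such a time, the flow of $\dot y=-\sin y$ maps $[-1,1]$ into a fixed compact subset of $(-1,1)$. Suppose that the $\varrho$-variation of $\bar B$ on each interval is below a small constant. By the continuity of Young equations, the second coordinate then preserves both $[-1,1]$ and $2\pi+[-1,1]$ from one grid time to the next. By \eqref{bridge}, this condition on $\bar B$ fails with probability at most $e^{-cT^{2H}}$. Therefore
\[
u(0)\ge\pi_T/4,\qquad u(y)\le\pi_Te^{-cT^{2H}}\quad\text{for }|y-2\pi|\le1.
\]

Since $u\ge e^{-T^2}/2$, the bound with exponent $\theta'$ would give $|u^{(k)}|\le M^ku$ on $\R$, with $M=CT^{2\theta'}\ge1$. Interpolation on the interval $|y-2\pi|\le1/M$ then yields $M^{-j}|u^{(j)}(2\pi)|\le C\pi_Te^{-cT^{2H}}$ for $j<k$. Gronwall's lemma, applied to the vector $(M^{-j}u^{(j)})_{j<k}$, gives
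\[
u(0)\le C\pi_T\exp\big(CT^{2\theta'}-cT^{2H}\big).
\]
For large $T$ this is a contradiction.
\end{proof}

\begin{remark}
The first bound of Corollary \ref{Lp} implies Theorem \ref{main}, on choosing $p/(p-1)=\log(e^2/P_tf(x))$. Its exponent is therefore optimal too. Likewise, \eqref{RLS} implies the case $k=1$ of Theorem \ref{main} with exponent $1/2$. So \eqref{RLS} fails for the planar system above whenever $H>1/2$.
\end{remark}

Finally we examine the role of Hypothesis \ref{hyp}. The UFG condition of \cite{BOZ} asks only that all iterated brackets be $C_b^\infty$ combinations of those up to some fixed length.

\begin{proposition}\label{hypo}
For every $H>1/2$ there are two $C_b^\infty$ vector fields on $\R^3$ that satisfy H\"ormander's condition and the UFG condition, and for which the bound of Theorem \ref{main} is false with $k=1$ and $t=1$.
\end{proposition}

\begin{proof}
Choose an integer $m\ge1$ with $1/(2m+1)<2H-1$, and let
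\[
V_1=\partial_1+\frac{\sin^{2m}x_2}{\cosh x_1}\,\partial_3,\qquad V_2=\partial_2.
\]
Every bracket of length at least two is a $C_b^\infty$ multiple of $(\cosh x_1)^{-1}\partial_3$. The derivatives of $\sin^{2m}$ of orders $1,\dots,2m$ have no common zero. Both conditions follow.

The solution started at $(0,0,z)$ ends at $(Z,B_1^2,z+\mathcal I)$, where
\[
\mathcal I=\int_0^1\frac{\sin^{2m}B_u^2}{\cosh B_u^1}\,dB_u^1.
\]
Put $s=T^{-H}$ and divide $[0,1]$ into $\lceil T/s\rceil$ equal intervals $I_j=[t_j,t_{j+1}]$. Let $\Omega_T$ be the event that $\|\bar B\|_{\varrho\var;I_j}\le Hs/4$ for all $j$. By \eqref{bridge}, $\PP(\Omega_T^c)\le\exp(-cT^{2H^2})$.

On $\Omega_T\cap\{T\le Z\le2T\}$ we have $B_{I_j}^1\ge Hs/4$ and $\|B\|_{\varrho\var;I_j}\le Cs$. With $y_j=\sin B_{t_j}^2$, Young's estimate shows that the part of $\mathcal I$ on $I_j$ is
\[
\frac1{\cosh B_{t_j}^1}\Big(y_j^{2m}B_{I_j}^1+O\big(s^2(|y_j|+s)^{2m-1}\big)\Big).
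\]
It lies between $-Ce^{-cjs}s^{2m+1}$ and $Ce^{-cjs}s(|y_j|+s)^{2m}$. Also $\E y_j^{2m}\le C(js)^{2mH}s^{2m}$. Summing over $j$, we find a constant $C_2$ with the following property. Conditionally on $T\le Z\le2T$, we have $\mathcal I>-C_2s^{2m}$ on $\Omega_T$, and $\mathcal I\le C_2s^{2m}$ with probability at least $1/2$.

Let $f=\frac12(\mathbf 1_{\{T\le x_1\le2T,\ x_3\le0\}}+e^{-T^2})$ and $x^\pm=(0,0,\pm C_2s^{2m})$. Then
\[
P_1f(x^-)\ge\pi_T/4,\qquad P_1f(x^+)\le\pi_T\exp(-cT^{2H^2}).
\]
One goes from $x^-$ to $x^+$ by following $V_2,V_1,-V_2,-V_1$, each for a time of order $s^{2m/(2m+1)}$. The bound of Theorem \ref{main} would give $|V_i\log P_1f|\le CT^{2H}$ everywhere, and hence
\[
T^{2H^2}\le CT^{2H-2mH/(2m+1)}.
\]
By the choice of $m$, this is false for large $T$.
\end{proof}

\end{document}
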